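\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\U}{\mathcal U}
\newcommand{\T}{\mathcal T}
\newcommand{\G}{\mathcal G}

\begin{document}

\title{Minimal presentations and pure graph braid groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Farley and Sabalka presented the braid group of a tree with the fewest possible generators and with commutators as relators. We extend this to the pure braid group, and to every colouring of the strands, for all trees with loops. The presentations have $b_1$ generators and $b_2$ relators, and come from a classifying space with $b_k$ cells in each dimension $k$.

We also show that the pure braid group of a connected graph, on any number of strands, is generated by $b_1$ elements, with the possible exception of one explicit family of necklace-shaped graphs.
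\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a finite connected graph with an \emph{essential} vertex, that is, a vertex of degree at least $3$. For a finite set $S$ of \emph{particles}, let $X_S(\Gamma)$ be the space of injections $S\to\Gamma$. Its fundamental group is the \emph{pure braid group} $P_n\Gamma$, where $n=|S|$. If we colour the particles and regard those of one colour as indistinguishable, we get a \emph{coloured braid group}. One colour gives the braid group $B_n\Gamma$, and $n$ colours give $P_n\Gamma$. The configuration spaces are aspherical \cite{A,G}, and $b_k$ will denote their Betti numbers.

Farley and Sabalka \cite{FS} found a presentation of $B_nT$ for every tree $T$. Each relator is a commutator of two words, so there are $b_1$ generators, the least possible number. Farley \cite{Fa} showed that their Morse complex has $b_k$ cells in every dimension $k$. For other graphs the method gives presentations \cite{FS2} which can be larger than necessary. Ko and Park \cite{KP} reduced them to $b_1$ generators for $B_n\Gamma$ with $\Gamma$ planar, and obtained the same result for $P_2\Gamma$ with $\Gamma$ arbitrary.

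Less is known about pure braid groups on more strands; compare \cite[Problem 4.7]{Ku}. The gradient field of \cite{FS} lifts to the labelled space \cite{AGH}, but the lift has $n!$ times as many critical cells and is not minimal. Chettih and L\"utgehetmann \cite{CL} proved that for a tree with loops the homology of $P_n\Gamma$ is free and generated by products of $1$-cycles. Homological information of this kind gives no upper bound on the number of generators or relators.

Suppress all vertices of degree $2$. The \emph{core} of $\Gamma$ consists of the essential vertices and the edges joining two distinct essential vertices. We call $\Gamma$ a \emph{tree with loops} if its core is a tree. Our first result, Theorem \ref{thm:tree}, says that \emph{every coloured braid group of a tree with loops has a presentation with $b_1$ generators and $b_2$ relators, each relator being a commutator, and has a classifying space with $b_k$ cells in each dimension $k$.} All of these numbers are optimal.

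Commutator relators cannot be had in general, since $P_2K_5$ is a closed hyperbolic surface group \cite{A}. The statement about generators extends much further. A \emph{necklace} is a cycle of length at least $2$ in which some edges, possibly none, have been doubled. It is \emph{thin} if it has no vertex of degree $4$. Our second result, Theorem \ref{thm:graph}, says that \emph{if the core of $\Gamma$ is not a thin necklace, then $P_n\Gamma$ is generated by $b_1$ elements for every $n$.} For example, $P_nK_{3,3}$ is generated by $4n$ elements. We have not been able to decide the case of thin necklaces, which includes the theta graph with three edges.

Several ingredients have earlier sources. Compatible maximal trees, and the device of forgetting the order of particles in a ``sink'', come from \cite{CL}. Cutting a graph at a vertex is standard; see \cite{ADK}. Wawrykow \cite{W} studied the generation of $H_1$ for a star by adding particles at its leaves, and Section \ref{sec:gates} is a non-abelian analogue for all graphs. Pairs of points at equal height are used in level planarity \cite{R}. For the insertion of a particle in Section \ref{sec:graphs}, compare \cite{LR}.

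Section \ref{sec:prelim} fixes the language and proves a lower bound for $b_1$. Section \ref{sec:trees} treats trees with loops and is not needed afterwards. Section \ref{sec:gates} studies configurations relative to a set of leaves. Section \ref{sec:graphs} proves the theorem for general graphs.

\section{Preliminary material}\label{sec:prelim}

\subsection{A cube complex}

Every coloured configuration space of $\Gamma$ deformation retracts to the following cube complex (\cite{Sw}, \cite[Section 2.1]{CL}; the retraction commutes with relabelling). A cell assigns to each edge a word in the colours, listing the particles inside that edge. It also assigns to each essential vertex a state: vacant, occupied by a particle, or with a particle \emph{in transit} along a specified half-edge. The dimension is the number of particles in transit. Each of them gives two opposite faces. In one it occupies the vertex, and in the other it has joined the word on its edge.

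We slide particles inside an open edge without comment. A \emph{turn} is the passage of one particle through a vertex, from one half-edge to another. The $2$-skeleton shows that the fundamental groupoid is generated by turns, with two kinds of relations: successive turns of one particle through one vertex compose, and turns of different particles at different vertices commute.

The configuration spaces of a connected graph with an essential vertex are connected \cite{A}. In particular, the particles on an edge can be reordered in a small neighbourhood of an essential endpoint.

\subsection{Good paths and frames}

Let $E\to Y$ be a covering. A \emph{section} over a subspace of $Y$, or over a map to $Y$, is a lift of it to $E$. If lifts of both ends of a path have been chosen, the path is \emph{good} if it lifts to a path between them. If three sides of a square are good, so is the fourth. Two motions \emph{commute} if they can be performed independently, and hence span a square.

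Suppose $E$ corresponds to a subgroup $H\le\pi_1Y$. Then $H=\pi_1Y$ if there is a section over $Y$. Any one path can be made good by adjoining one element to $H$, and sections already constructed descend to the new covering. We call this \emph{paying} for the path.

Let $\U$ be a finite family of connected subspaces of $Y$, called \emph{pieces}. Let $H_1(Y,\U)$ be the first homology of the mapping cylinder of $\bigsqcup\U\to Y$ relative to $\bigsqcup\U$. A \emph{link} is a path from a specified piece to a specified piece. A \emph{frame} is a set of links which is linearly independent in $H_1(Y,\U)$ and has the following property: in any covering of $Y$, sections over the pieces for which these links are good extend to a section over $Y$.

Suppose $Y$ is connected, and let $\kappa$ be the rank of $H_1(Y)$ modulo the images of the groups $H_1(U)$, $U\in\U$. Then a frame has at most $\kappa+|\U|-1$ links. They connect all the pieces, as a trivial covering shows. So if a frame exists, $\pi_1Y$ is generated by a suitable conjugate of each $\pi_1U$ together with $\kappa$ further elements.

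\subsection{Cutting at a point}

A \emph{gated graph} is a connected graph $K$ with a nonempty set of distinguished leaves, the \emph{gates}. Suppose $K$ has an essential vertex and $R\ne\emptyset$. The pieces of $X_R(K)$ will always be the connected subspaces
\[(i,h)=\{x: x(i)=h\},\qquad i\in R,\ h\text{ a gate}.\]
Write $\kappa_k(K)$ for the resulting number $\kappa$ when $|R|=k$.

Let $v$ be a point of $\Gamma$. Complete the components of $\Gamma-v$ to gated graphs $K_1,K_2,\dots$ by adding one gate for each half-edge at $v$. Then $X_S(\Gamma)$ is, up to homotopy, a graph of spaces. Its vertex spaces are the components of $X_S(\Gamma-v)$ and, for each $i\in S$, the components of $X_{S-i}(\Gamma-v)$ with $i$ placed at $v$. A vertex space of the second kind has one edge for each half-edge at $v$, along which $i$ leaves $v$. Let $Q_v$ be the underlying graph, and put
\[m_n(\Gamma,v)=b_1(Q_v)+\sum_j\sum_{k=1}^n\binom nk\kappa_k(K_j),\]
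where $j$ ranges over the $K_j$ having an essential vertex.

\begin{lemma}\label{lem:lower}
$b_1(P_n\Gamma)\ge m_n(\Gamma,v)$.
\end{lemma}

\begin{proof}
The kernel $C$ of the surjection $H_1(X_S(\Gamma))\to H_1(Q_v)$ is the sum of the first homology groups of the vertex spaces, modulo the identifications along edges. For $\emptyset\neq R\subseteq S$, let $C_{j,R}$ be $H_1(X_R(K_j))$ modulo the pieces.

Define $C\to C_{j,R}$ on each vertex space as follows. If all of $R$ lies in $K_j$, forget the other particles. Otherwise take zero. This respects the identifications, because a class obtained by moving a member of $R$ from $v$ into $K_j$ lands in a piece.

Take a vertex space in which $K_j$ contains exactly $R$. The classes of its factor $X_R(K_j)$ map onto $C_{j,R}$, and they vanish in $C_{j',R'}$ unless $j'=j$ and $R'\subseteq R$. By triangularity, $C\to\bigoplus C_{j,R}$ is onto.
\end{proof}

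\section{Presentations of coloured tree braid groups}\label{sec:trees}

Let $\Gamma$ be a tree with loops. Root its core at a vertex $r$. For an essential vertex $v\ne r$, let $e_v$ be the edge from $v$ to its parent. The \emph{content} of a word or cell is its multiset of colours. Let $X$ be the cube complex of $\Gamma$ with a fixed content $\mathbf n$.

\subsection{Local graphs and types}

Let $I$ be a set of children of $v$. A cell of the \emph{local graph} $G(v,I)$ consists of a state at $v$ and a word on each edge at $v$, except that on $e_z$, for $z\in I$, we record only the content. The part $G_m(v,I)$ of total content $m$ is a connected graph, being a quotient of the cube complex of the union of the edges at $v$.

Let $v\ne r$. For a cell $y$ and a colour $\alpha$, let $y\alpha$ be obtained by adding $\alpha$ at the parent end of $e_v$. This embeds $G_{m-\alpha}$ in $G_m$, and different colours have disjoint images. Every cell is uniquely $yw$, where $w$ is a word and $y$ is \emph{primitive}, meaning that its word on $e_v$ is empty. For $v=r$ we call all cells primitive.

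\begin{lemma}\label{lem:trees}
There are maximal trees $\T_m(v,I)\subseteq G_m(v,I)$ such that, for $v\neq r$, an edge $y$ is a tree edge if and only if $y\alpha$ is.
\end{lemma}

\begin{proof}
Use induction on $|m|$. The trees $\T_{m-\alpha}\alpha$ are disjoint, so their union extends to a maximal tree. No further edge of $G_{m-\alpha}\alpha$ is used, since it would close a cycle.
\end{proof}

Fix such trees. Given a cell $x$ of $X$, we declare each essential vertex \emph{active} or \emph{idle}, treating children before parents. Let $I$ be the set of idle children of $v$. Let $\pi_v(x)\in G(v,I)$ have the state and the words of $x$ at $v$, except that for $z\in I$ its entry on $e_z$ is the content of $\pi_z(x)$. Then $v$ is active if $\pi_v(x)$ is an edge outside the tree, and idle otherwise.

The \emph{type} of $x$ is $\tau=(W,(\varepsilon_v)_{v\in W})$, where $W$ is the set of active vertices and $\varepsilon_v$ is the primitive part of $\pi_v(x)$. Its \emph{dimension} is $|W|$.

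Order the essential vertices linearly, children before parents. Write $W'<W$ if the first vertex of the symmetric difference lies in $W$.

\begin{lemma}\label{lem:faces}
A face of $x$ taken at an idle vertex has the type of $x$. A face taken at an active vertex has a smaller active set in this order.
\end{lemma}

\begin{proof}
Take a face at $v$. For a child $z$, the cell $\pi_z(x)$ changes at most by the addition of a colour, which affects neither its status nor its primitive part. The edge $\pi_v(x)$ is replaced by an endpoint, so $v$ is now idle. Apart from this, only ancestors of $v$ can be affected. If $v$ was already idle, they see only the content of $\pi_v(x)$, which has not changed.
\end{proof}

Thus the cells with active set at most $W$, or less than $W$, form subcomplexes $X^{\le W}$ and $X^{<W}$.

For a subtree $D$ of the core, let $\Gamma_D$ be the union of the edges at the vertices of $D$. Our definitions apply to the cube complex of $\Gamma_D$, with the same local graphs and trees. Let $Z_m(D)$ be its subcomplex of cells of content $m$ with every vertex idle. It contains all $0$-cells of that content.

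\begin{lemma}\label{lem:strata}
Each $Z_m(D)$ is contractible.

The types are the families $(W,(\varepsilon_v))$ in which $\varepsilon_v$ is a primitive non-tree edge of $G(v,I_v)$, with $I_v$ the set of children of $v$ outside $W$, and the total content of the $\varepsilon_v$ is at most $\mathbf n$, with equality if $r\in W$. The open cells of type $\tau$ form a product $(0,1)^W\times Z_\tau$ with $Z_\tau$ contractible.
\end{lemma}

\begin{proof}
Let $v$ be the vertex of $D$ nearest the root, $I$ its set of children in $D$, and $D_z$ the component of $D-v$ containing $z\in I$. The map $\pi_v$ exhibits $Z_m(D)$ as a tree of spaces over $\T_m(v,I)$. The space over a cell with contents $m_z$ is $\prod_{z\in I}Z_{m_z}(D_z)$, which is contractible by induction. Hence $Z_m(D)$ is contractible.

A cell of type $\tau$ is specified by an arbitrary cell of $Z_{m(D)}(D)$ for each component $D$ of the idle set. If $r\notin D$, the content $m(D)$ is recorded in $\varepsilon_v$, where $v$ is the parent of $D$. If $r\in D$, it is the content left over. So $Z_\tau=\prod_DZ_{m(D)}(D)$.
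\end{proof}

\subsection{Tori and relators}

\begin{lemma}\label{lem:tori}
For each type $\tau$ there is a cubical map from a subdivided torus $(S^1)^W$ to $X^{\le W}$ which takes one top-dimensional cube to a cell of type $\tau$ and all other cells into $X^{<W}$.
\end{lemma}

\begin{proof}
For $v\in W$, let $D_v$ consist of $v$ and the idle components whose parent is $v$. Choose a $1$-cell $x_v$ for $\Gamma_{D_v}$ with $\pi_v(x_v)=\varepsilon_v$. Close it up to an edge loop $\gamma_v$ by a path in the appropriate $Z_m(D_v)$. If $r$ is idle, put the leftover particles at a fixed $0$-cell for its idle component. Run the loops independently, concatenating words on the edges shared by two regions. This defines the map.

Consider a cell $(y_v)_{v\in W}$ of the torus, and let $g$ be the first vertex of $W$ with $y_g\ne x_g$. For each earlier $v\in W$, the cell $x_v$ contributes no letters to $e_v$. Letters contributed to $e_v$ by the parent's region lie at the parent end, so by Lemma \ref{lem:trees} they do not affect the status of $v$; the same holds for $g$. By induction along the order, every vertex up to and including $g$ has the status it has in its own factor. Thus the active set agrees with $W$ before $g$ and omits $g$, so it is less than $W$. If there is no such $g$, the same argument shows that the type is $\tau$.
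\end{proof}

For each type $\tau$ of dimension $1$, choose an oriented $1$-cell $g_\tau$ of that type. We rewrite edge paths as words in the $g_\tau$ by a multiplicative rule $\rho$. Put $\rho(x)=1$ if the $1$-cell $x$ has no active vertex. If $x$ has type $\tau$ of dimension $1$ and is oriented like $g_\tau$, choose an edge path in $Z_\tau$ from $x$ to $g_\tau$. It sweeps out a strip of squares. Let $p$ and $p'$ be the sides of the strip traced by the initial and terminal points, and put
\[\rho(x)=\rho(p)\,g_\tau\,\rho(p')^{-1}.\]
The recursion terminates by Lemma \ref{lem:faces}.

\begin{theorem}\label{thm:tree}
Let $\Gamma$ be a tree with loops, and colour the particles in any way. The coloured configuration space has the homotopy type of a CW complex with one $k$-cell for each type of dimension $k$, and there are $b_k$ such types. The coloured braid group has the presentation
\[\big\langle\, g_\tau\ \ (\dim\tau=1)\ \big|\ [\rho(\gamma_v),\rho(\gamma_w)]\ \ (\dim\tau=2)\,\big\rangle,\]
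where, for a type with $W=\{v,w\}$, the loops $\gamma_v,\gamma_w$ are the coordinate circles through one vertex of its torus. No presentation has fewer generators or fewer relators.
\end{theorem}

\begin{proof}
The complex $X^{\le\emptyset}$ is contractible. By Lemmas \ref{lem:faces} and \ref{lem:strata}, $X^{\le W}$ is obtained from $X^{<W}$ by attaching the spaces $[0,1]^W\times Z_\tau$ along $\partial[0,1]^W\times Z_\tau$. Since $Z_\tau$ is contractible, we may instead attach only the cube singled out in Lemma \ref{lem:tori}. Its boundary bounds the rest of the torus in $X^{<W}$, so each new cell adds a free summand to homology. This proves the first statement.

A $1$-cell adds the generator $g_\tau$. By construction, $\rho$ expresses each loop of $X^{<W}$ in the generators already present. A $2$-cell is attached along the boundary of a punctured torus in $X^{<W}$, which is freely homotopic there to the commutator of the coordinate circles. Higher cells do not affect $\pi_1$.

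Finally, a presentation with $p$ generators and $q$ relators satisfies $p\ge b_1$ and $q-p\ge b_2-b_1$.
\end{proof}

\begin{example}
Let $T$ be the tree with two essential vertices, both of degree $3$. The presentation of $B_4T$ in \cite{FS} has $12$ generators and one relator. It lifts to a presentation of $P_4T$ with $265$ generators and $24$ relators. A type of dimension $2$ assigns two labelled particles to each essential vertex, and each local graph then has one non-tree edge. So our presentation has $6$ relators. Since the Euler characteristic is $-240$, it has $247$ generators.
\end{example}

\section{Frames for gated graphs}\label{sec:gates}

Let $K$ be a gated graph with $d$ gates and an essential vertex. Write $\bar h$ for the neighbour of a gate $h$, and call it the \emph{inner vertex} of $h$.

If $i\ne j$ and $h\ne h'$, the pieces $(i,h)$ and $(j,h')$ of $X_R(K)$ have connected intersection. A constant path there is a link, the \emph{agreement} $(i,h)\sim(j,h')$. It is good, or \emph{holds}, exactly when the two sections coincide on the intersection. The agreements are the edges of the chessboard complex $M$, whose simplices are the sets of pieces with distinct particles and distinct gates.

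The \emph{trunk} of $K$ is the union of all arcs joining two gates if $d\ge2$, and the edge at the gate if $d=1$. Each component of its complement is attached at a single vertex of the trunk. The \emph{branch} $H_w$ at an essential trunk vertex $w$ consists of $w$ and the components attached there. We call $K$ a \emph{chain} if there are exactly two inner vertices, each with at most two gates, and the trunk between them is a path with some edges, possibly none, doubled.

\begin{proposition}\label{prop:frame}
For every $R\neq\emptyset$, the space $X_R(K)$ has a frame. It can be chosen as follows.
\begin{enumerate}
\item If $R=\{i,j\}$ and $g$ is a gate, it contains $(i,g)\sim(j,h)$ and $(j,g)\sim(i,h)$ for all $h\ne g$, and any one prescribed agreement not involving $g$.
\item If $|R|\ge3$ and $d\ge2$, it contains a maximal tree of $M$. When $|R|=3$ and $d=4$, it contains one further agreement if $K$ is a chain, and two if all gates have the same inner vertex.
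\end{enumerate}
\end{proposition}

We use induction on the number of essential vertices. The case $|R|=1$, a graph with finitely many marked points, is clear. Let $|R|\ge2$, write $X=X_R(K)$, and let $X'$ be the open set of configurations not contained in a single branch. It contains all the pieces.

\begin{lemma}\label{lem:deep}
Every frame for $X'$ extends to a frame for $X$.
\end{lemma}

\begin{proof}
Regard $X$ as a graph of spaces with three kinds of vertex spaces: $X'$; the components $D$ of the spaces $X_R(H_w-w)$; and the components $F$ of the spaces $X_{R-i}(H_w-w)$, with $i$ at $w$. Each $F$ has one edge for each half-edge at $w$. It leads to $X'$ if the half-edge is in the trunk, and to some $D$ otherwise.

Each $D$ has a frame relative to its incident edge spaces. If all particles lie in one component of $H_w-w$ which has an essential vertex, this is the inductive hypothesis. Otherwise $D$ is contractible, or is a product with at least two occupied factors, each of which appears whole in some edge space. In these cases any tree of links is a frame.

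For each $F$, select one edge leading to $X'$. Add a link across every other edge from $F$ to $X'$, and add the frames of the spaces $D$. Prolong all new links to the pieces through the selected edges and $X'$. A section over $X'$ passes along the selected edges to each $F$, and it extends over $X$ if the new links are good.

For independence, collapse $X'$, the spaces $F$ and the selected edges to a point. The result is a wedge whose first homology is the sum of the relative groups of the spaces $D$ and one $\mathbb Z$ for each unselected edge to $X'$. So the new links are independent in $H_1(X,X')$.

Finally, each attaching map $F\to X'$ is homotopic into a piece, since $i$ can continue to a gate without returning to $w$. These maps become null-homotopic once $\bigsqcup\U$ is coned off. Hence $H_1(X',\U)\to H_1(X,\U)$ is injective.
\end{proof}

If $d=1$, then $X'$ deformation retracts to the disjoint union of the pieces, and the empty set is a frame for it. From now on $d\ge2$.

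\begin{lemma}\label{lem:height}
If $|R|=2$, then $X'$ has a frame as in Proposition \ref{prop:frame}(1). If $|R|\ge3$, sections over the pieces extend over $X'$ whenever all agreements hold.
\end{lemma}

\begin{proof}
Fix a gate $g$. Identifying the gates makes the trunk $2$-connected. An $st$-numbering \cite{LEC} therefore gives a height function $\varphi$ on the trunk, linear on edges, with the following properties. It is $0$ at $g$ and $1$ at the other gates. The remaining vertices have distinct heights in $(0,1)$, and each has a lower and a higher neighbour. Extend $\varphi$ by making it constant on each branch.

Suppose the particles of $x$ are not all at one height. Then some lowest particle can move to $g$ without ascending, and some highest particle can move to another gate without descending. Call these motions \emph{low} and \emph{high escapes}. Each ends in a piece, and so determines a lift of $x$. Every low escape commutes with every high escape. Hence all escapes give the same lift, provided the agreements involving $g$ hold.

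Every path can be deformed into short moves of single particles, with the resting particles off the vertices and at distinct heights unless they share a branch. If some resting particle is outside the range of heights of a move, then the move commutes with an escape, and is good.

Let $|R|\ge3$. In the only remaining kind of move, all resting particles lie in one branch $H_w$, and the moving particle crosses the height $\varphi(w)$ away from $H_w$. Take one resting particle out of $H_w$ and down below the range of the move, leaving another in $H_w$. This motion commutes with the move. At both ends of the move it consists of moves already known to be good, and after it the move itself is good. So the move was good.

Let $R=\{i,j\}$. The agreements involving $g$ give sections over the sets $\varphi(x(i))<\varphi(x(j))$ and $\varphi(x(i))>\varphi(x(j))$. These extend to the closed halves $X^\pm$ defined by the weak inequalities, because each open half is locally connected at points of equal height. Every piece lies in one half.

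For each component of $X^+\cap X^-$, add a link passing from one half to the other once, through that component. An agreement not involving $g$ is such a link. If these links are good, the two sections fit together. The added links are independent in $H_1(X',X^+\sqcup X^-)$, where the agreements involving $g$ vanish. The latter form a forest, so they are independent too.
\end{proof}

The next lemma completes the proof of Proposition \ref{prop:frame}.

\begin{lemma}\label{lem:chess}
Let $|R|\ge3$. There is a set of agreements as in Proposition \ref{prop:frame}(2), independent in $H_1(X',\U)$, which implies all agreements. If there are at least three inner vertices, it is a maximal tree of $M$.
\end{lemma}

\begin{proof}
Three pieces spanning a triangle of $M$ have a common point. So two sides of a triangle imply the third.

\emph{Suppose all gates have the same inner vertex.} Then $X'$ is covered by the open sets on which $i$ is the particle nearest $h$ on the edge $(\bar h,h]$. Their nerve is $M$. So it suffices to choose agreements independent in $H_1(M,M^{(0)})$.

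If $d=2$, then $M$ is a graph, and we take all edges. If $|R|=d=3$, each edge lies in exactly one triangle, and we omit one edge from each triangle. If $\{|R|,d\}=\{3,4\}$, then $M$ is a torus \cite{BLVZ}. We omit the edges dual to a maximal tree of the dual graph, which leaves a maximal tree and two more edges.

In the remaining cases $\nu=\min\{|R|,d,\lfloor(|R|+d+1)/3\rfloor\}\ge3$. Ziegler \cite{Z} proved that the $(\nu-1)$-skeleton of $M$ is shellable, and hence so is the $2$-skeleton. Follow a shelling, taking one edge for each new vertex. This gives a maximal tree which implies all edges.

\emph{Now suppose there are gates $e,a$ with $\bar e\ne\bar a$.} We use two more rules. In each of the following cycles, three agreements imply the fourth.
\begin{enumerate}
\item[(A)] $(i,f),(k,g),(j,f),(k,g')$, if an arc from $g$ to $g'$ avoids $\bar f$.
\item[(B)] $(i,e),(k,a),(j,e),(l,a)$, with $i,j,k,l$ distinct.
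\end{enumerate}
For (A), keep all particles but $k$ on the edge at $f$ or near $\bar f$, and replace $i$ by $j$ at the gate. This commutes with the motion of $k$ along the arc, and the sides of the resulting square lie in the four pieces. For (B), make two such replacements, near $\bar e$ and near $\bar a$.

Let $M_0$ be the subgraph of $M$ on the gates $e,a$. Every other gate $g$ is joined to $a$ avoiding $\bar e$, or to $e$ avoiding $\bar a$. In the first case choose, for each $k$, one agreement $(k,g)\sim(i,e)$. Otherwise choose one agreement $(k,g)\sim(i,a)$. Suppose these and all of $M_0$ hold. By (A), each $(k,g)$ agrees with all its neighbours at $e$, or with all those at $a$. Triangles then give all agreements involving $e$, and then all agreements.

If $|R|=4$, then $M_0$ is the graph of a cube, whose faces are the cycles (B). So a suitable maximal tree implies all of $M_0$. Each further particle adds two vertices, and by (B) one edge at each implies the rest. This settles $|R|\ge4$, since a tree is always independent.

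Let $R=\{1,2,3\}$. Then $M_0$ is a hexagon. Choose all its edges except
\begin{equation}\label{eq:missing}
(1,e)\sim(2,a).
\end{equation}
For a gate $g$ of the first kind above, make the choices so that $(k,i)\ne(2,1)$. Then (A) gives every agreement $(k,g)\sim(i,e)$ with $(k,i)\ne(2,1)$. We show that \eqref{eq:missing} follows, for suitable $e,a$, unless $K$ is a chain.

\emph{Three distinct inner vertices.} Take a minimal tree containing them. Name the gates $e,a,g$ so that $\bar e$ and $\bar a$ are leaves of it. Triangles through $(3,e)$ and $(2,e)$ give $(1,g)\sim(2,a)$ and $(1,g)\sim(3,a)$. Now apply (A) to $(2,a),(1,g),(3,a),(1,e)$.

\emph{Three gates $a,g,g'$ with one inner vertex.} Triangles through $(3,e)$ and $(2,e)$ give $(1,g)\sim(2,a)$ and $(1,g)\sim(3,g')$. Hence $(2,a)\sim(3,g')$. Together with $(3,g')\sim(1,e)$, this gives \eqref{eq:missing}.

\emph{Neither of these, and $K$ is not a chain.} The trunk between $\bar e$ and $\bar a$ is a string of blocks. One of them, with end vertices $x,y$ in this order, contains either three parallel edges from $x$ to $y$, or two internally disjoint arcs from $x$ to $y$ with an essential vertex $w$ inside one.

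Rest $i,j$ on two of the three edges, or on the arc through $w$ with $i$ nearer to $x$. Let $k$ travel from $e$ to $a$ along the remaining edge or arc, and split its trip there as $k_1k_2$. Let $I$ move $i$ through $x$ to $e$, and let $J$ move $j$ through $y$ to $a$. Since $J$ commutes with $k_1$ and $I$, and $I$ commutes with $k_2$,
\[k_1k_2\simeq J\cdot(k_1I)\cdot(J^{-1}k_2)\cdot I^{-1}.\]
The four factors lie in $(k,e),(j,a),(i,e),(k,a)$. Thus the trip, as a link from $(k,e)$ to $(k,a)$, represents one half of the hexagon. It also represents the other half. With three edges this follows by symmetry, and with two arcs by exchanging $i$ and $j$ near $w$, which commutes with the trip. So five sides of the hexagon imply the sixth.

\emph{$K$ is a chain.} We add \eqref{eq:missing} to our set. There is a map $K\to[0,1]$, taking the gates at $\bar e$ to $0$ and those at $\bar a$ to $1$, whose fibres are branches or have at most two points. It induces a map from $X'$ to $\mathbb R^3$ minus the diagonal line. Each piece goes into a convex subset, while the hexagon winds once around the line. So the enlarged set is independent.
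\end{proof}

\section{Generators of pure graph braid groups}\label{sec:graphs}

We now show that the bound of Lemma \ref{lem:lower} is attained by a generating set.

\subsection{Graphs with a separating point}

\begin{proposition}\label{prop:sep}
If two components of $\Gamma-v$ contain essential vertices, then $P_n\Gamma$ is generated by $m_n(\Gamma,v)$ elements.
\end{proposition}

\begin{proof}
For each $K_j$ with an essential vertex and each $R\ne\emptyset$, Proposition \ref{prop:frame} gives paths from a base point of $X_R(K_j)$ to the pieces, and $\kappa_{|R|}(K_j)$ loops, which together with the groups of the pieces generate $\pi_1X_R(K_j)$. Realize an edge of $Q_v$ along which $i$ enters $K_j$ at $h$ by the path belonging to $(i,h)$, keeping the other factors at their base points. For the remaining $K_j$, which are intervals, use any paths. This defines a map $Q_v\to X_S(\Gamma)$.

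Pay $b_1(Q_v)$ generators for a section over this map. For each $j$ and $R$, pay for the $\kappa_{|R|}(K_j)$ loops at one vertex $q$ of $Q_v$ where $v$ is vacant and $K_j$ contains exactly $R$.

We claim that the section extends over the factor $X_R(K_j)$ at every vertex where $K_j$ contains exactly $R$. At $q$ this follows from the choice of paths, by induction on $|R|$. Any other such vertex is joined to $q$ by edges not involving $K_j$, because the remaining particles can be gathered in another component with an essential vertex. Those edges leave the factor fixed. This proves the claim, so the section extends over all vertex spaces and hence over $X_S(\Gamma)$.
\end{proof}

\subsection{Graphs with a $2$-connected core}

Suppose the core has at least two vertices, has no cut point, and is not a thin necklace. If it is a necklace, let $v$ have degree $4$ in it. Otherwise let $v$ have three distinct neighbours in the core or, if there is no such vertex, let $v$ be an end of an edge of multiplicity at least $3$.

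Let $K$ be the gated graph, obtained by cutting at $v$, which contains the rest of the core. Its number $d$ of gates satisfies one of the following.
\begin{enumerate}
\item[(I)] $d=3$, and the inner vertices are distinct.
\item[(II)] $d\ge5$.
\item[(III)] $d=4$, and either (a) for some gate $f$, the other three lie in one component of $K-\bar f$; or (b) $K$ is a chain; or (c) there is only one inner vertex.
\end{enumerate}
To check (III) when the core is not a necklace, take a minimal tree containing the inner vertices. One of its leaves carries just one gate, which serves as $f$.

\begin{proposition}\label{prop:block}
For this $v$, the group $P_n\Gamma$ is generated by $m_n(\Gamma,v)$ elements.
\end{proposition}

The proof occupies the rest of this subsection.

Let $\Gamma_1$ be $\Gamma$ without the loops and pendant edges at $v$. Its graph $Q_v$ is a connected subgraph of that of $\Gamma$. Moving particles into $K$ one at a time carries every vertex group into $\pi_1X_S(K)$. So $P_n\Gamma$ is generated by $P_n\Gamma_1$ and as many further elements as the increase in $b_1(Q_v)$. We may therefore assume $\Gamma=\Gamma_1$. Then $b_1(Q_v)=n(d-1)$. We view $K$ as the complement of a small open star $N$ of $v$.

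We use induction on $n$, starting at $n=0$. Write $S=S'\sqcup\{b\}$. Beyond the generators of $P_{n-1}\Gamma$, we may pay for
\begin{equation}\label{eq:budget}
(d-1)+\sum_{R\subseteq S'}\kappa_{|R|+1}(K)
\end{equation}
paths.

\subsubsection*{Inserting a particle}
Given a gate $c$, let $u$ be the last point, on an arc from $c$ to another gate, that separates $c$ from all other gates. By Menger's theorem there are arcs from $u$ to $c$ and to two other gates $a,e$, meeting only at $u$. Call them the \emph{arms}. We make the choices as follows.

In case (I), let $\bar a,\bar e$ be leaves of a minimal tree containing the inner vertices. Then $c,u,a$ lie in one component of $K-\bar e$, and $c,u,e$ lie in one component of $K-\bar a$. In case (IIIa), take $c,a\ne f$. In case (IIIb), take $\bar a=\bar c=u$. In cases (IIIb) and (IIIc), let $f$ be any gate other than $a,c$.

Let $K^c$ be the closure of the component of $K-u$ containing $c$. Let $K^+$ be the closure of its complement, and let $K^-$ be the union of $K^c$ and the arm to $e$. On the set of half-edges at $u$, choose a tree consisting of a tree on those in $K^c$, a tree on those in $K^+$, and the pair given by the arms to $c$ and $e$. The corresponding turns freely generate the turns at $u$.

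Define a morphism $\Delta$ from the fundamental groupoid of $X_{S'}(\Gamma)$ to that of $X_S(\Gamma)$ by placing $b$ at $u$. Turns at other vertices are unchanged. During a generating turn at $u$, the particle $b$ steps aside and then returns. It steps onto the arm to $c$ if the turn is in $K^+$, and onto the arm to $a$ if the turn is in $K^-$. These motions take place near $u$, so the commutation relations are preserved.

Start with $H=\Delta(P_{n-1}\Gamma)$. The configurations with $b$ at $u$ then have \emph{standard lifts}, for which every path in the image of $\Delta$ is good.

For $R\subseteq S'$ put $T=S'-R$ and
\[Z_R=X_{R\cup b}(K)\times X_T(N).\]
Call $R$ \emph{settled} if $Z_R$ has a section through the standard lifts. Any two standard lifts over $Z_R$ are joined by a $\Delta$-path in $Z_R$, and the loops of the second factor are $\Delta$-paths. So it is enough to find a section over the first factor through one standard lift, with $T$ in a fixed position.

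We settle each set after its proper subsets. When we come to $R$, each piece $(i,g)$ with $i\in R$ has a section, obtained from $Z_{R-i}$. All agreements among these pieces hold, because their intersections contain configurations with $b$ at $u$. What is missing are sections over the pieces $(b,h)$.

\subsubsection*{Passes}
Settle $\emptyset$ by paying for $b_1(K)=\kappa_1(K)$ loops. A \emph{pass} $hh'$ moves $b$ from the gate $h$ through $v$ to the gate $h'$, while $S'$ rests in some \emph{placement} on the other edges at $v$. We call these edges \emph{free}, and name them by their gates. Both ends of a pass lie in $Z_\emptyset$, so it makes sense to ask whether it is good. Any other settled $Z_R$ containing an end gives it the same lift, as one sees by moving $b$ to $u$.

Commuting squares give two rules.
\begin{enumerate}
\item[(P1)] Suppose $R$ is settled and, on each free edge, its members are nearer to $K$ than the other particles. Then rearranging $R$ through $K$ does not affect whether a pass is good.
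\item[(P2)] Suppose $u,h,h'$ lie in one component of $K-\bar g$, and all of $S'$ is on the edge $g$. Then the order of $S'$ does not affect whether $hh'$ is good.
\end{enumerate}
For (P2), reorder $S'$ near $\bar g$. This is a $\Delta$-path when $b$ is at $u$, and it commutes with trips of $b$ to $h$ and $h'$ and with the pass.

Let $R\ne\emptyset$ have all proper subsets settled. Put $A=X_R(K)$, and write $A_{i,g}$ for its pieces. Adding $b$ at $h$ gives a homotopy equivalence $\iota_h$ from $A$ to the piece $(b,h)$. For $g\ne h$, the section over $(i,g)$ gives a section $s^h_{i,g}$ over $\iota_h|A_{i,g}$.

Moving $T$ to a placement, passing $b$, and moving $T$ back is a homotopy $\iota_h\simeq\iota_{h'}$. It \emph{transports} sections. Suppose the pass is good when $R$ is added to this placement of $T$ on the side nearer $K$, with $i$ the member of $R$ nearest $v$ on the edge $g$. Then the transport takes $s^h_{i,g}$ to $s^{h'}_{i,g}$, because $A_{i,g}$ is connected and the motions of $T$ lie in $Z_{R-i}$.

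Prolonging the side steps of $b$ along the arms gives two more families of lifts.
\begin{enumerate}
\item[(L1)] Over $\iota_c$, the configurations in $K^+$ have lifts for which all motions in $K^+$ are good. They agree with the sections $s^c_{i,g}$.
\item[(L2)] Over $\iota_a$, the configurations off the arm to $a$ have lifts which agree with $s^a_{i,c}$ and $s^a_{i,e}$. For these lifts, all motions in $K^-$ are good, including those during which particles rest elsewhere.
\end{enumerate}
The agreement holds because the trip of $b$ lies in $(i,g)$ when $i$ is at $g$.

\begin{lemma}\label{lem:close}
Let $|R|\ge2$, and let $\G$ be a set of at least three gates, including $a$ and $c$. Identify sections over the maps $\iota_h$, $h\in\G$, along a tree of transports. Suppose that
\begin{equation}\label{eq:star}
\text{for all $i$ and $g$, the sections $s^h_{i,g}$ with $h\in\G-g$ coincide.}
\end{equation}
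Then each piece $(b,h)$, $h\in\G$, has a section agreeing with all $(i,g)$, $g\ne h$.
\end{lemma}

\begin{proof}
We have one section over each $A_{i,g}$, and must extend these over $A$. All agreements among them hold, as one sees over $\iota_h$ for a third gate $h\in\G$.

Here an \emph{escape} is a motion of one particle to a gate, inside $K^+$ or inside $K^c-u$. Consider a configuration avoiding the vertices. Lift it by (L1) if it lies in $K^+$, and by (L2) if it lies in $K^c$. Otherwise both sides have escapes. Escapes on opposite sides commute, so they all determine the same lift. In every case all escapes are good.

A turn away from $u$ is good by (L1) or (L2) if only one side is occupied. Otherwise it commutes with an escape on the other side.

A turn at $u$ commutes with an escape if some other particle lies in a component of $K-u$ containing a gate. If none does, the other particles lie in $K^+$ and off the arms. A generating turn in $K^+$ is then good by (L1). A generating turn in $K^-$ extends, by escapes at both ends, to a path in $K^-$ between gates. That path is good by (L2), so the turn is good.
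\end{proof}

\subsubsection*{Sets with one element}
Let $R=\{j\}$, so that $A=K=K^+\cup K^-$. Suppose the pass $ac$ is good for a placement with $j$ nearest $K$ on the edge $e$. Then (L1) and (L2) match along the arm to $e$. We get sections over $(b,c)$ and $(b,a)$ satisfying
\[(b,c)\sim(j,h)\quad(h\ne c),\qquad (b,a)\sim(j,c),\qquad (b,a)\sim(j,e).\]

In case (I), pay for the pass $ca$ with $S'$ on $e$, and for $ce$ with $S'$ on $a$. By (P2) both are good in every order. Transport from $c$ gives a section over $(b,e)$ with $(b,e)\sim(j,a)$. Our five agreements are those of Proposition \ref{prop:frame}(1) for the gate $a$. Paying for the other links of that frame, at most $\kappa_2(K)$ in number, settles $\{j\}$.

In cases (II) and (III), list $S'$ as $j_1,j_2,\dots$. Pay for $ac$ with $S'$ on $e$, and for each $ah$, $h\ne a,c$, with $S'$ on $c$. In each case use the listed order, with $j_1$ nearest $K$. For $j=j_1$, transport from $a$ gives sections with $(b,h)\sim(j,c)$. We now have the $2d-1$ agreements of Proposition \ref{prop:frame}(1) for the gate $c$, so $\{j_1\}$ is settled at a cost of at most $\kappa_2(K)$. By (P1), we may move $j_1$ to a second free edge, fixed for each pass. Repeat with $j_2$, and so on.

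In all cases we have paid for $d-1$ passes, which form a tree on the gates.

\subsubsection*{Larger sets}
Let $|R|\ge2$. It suffices to find sections over the pieces $(b,h)$ for which all agreements hold. We then pay for those links of the frame that are not agreements. By Proposition \ref{prop:frame}(2) there are at most $\kappa_{|R|+1}(K)$ of them. When $|R|=2$, this leaves one payment to spare in case (IIIb) and two in case (IIIc).

\emph{Case (I).} Use the transports $ca$ and $ce$. Since these passes are good in every order, \eqref{eq:star} holds for $g=e$ and $g=a$.

For $g=c$, put $R-i$ on the edge $e$, with $j$ at the gate. Let $\eta$ move $i$ from $c$ to $a$, avoiding $\bar e$. Lift $\eta$ by the section over $A_{j,e}$. Viewed over $\iota_a$, this lift starts on $s^a_{i,c}$. Viewed over $\iota_c$, it ends on the section over $A_{i,a}$.

On the other hand, $\iota_e\eta$ is a good link from $(i,c)$ to $(i,a)$. Indeed, it commutes with an exchange of $b$ and $j$ near $\bar e$, after which it lies in $(j,e)$. So our lift also starts on $s^e_{i,c}$. This proves \eqref{eq:star}, and Lemma \ref{lem:close} applies.

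\emph{Case (II).} Each pass has at least three free edges, so moves of single particles connect all its placements. By (P1), every pass $ah$ is good for every placement. Use these transports, with $\G$ the set of all gates. Then \eqref{eq:star} holds for $g\ne a$.

To compare $s^h_{i,a}$ with $s^{h'}_{i,a}$, choose $j\in R-i$ and a gate $g\notin\{a,h,h'\}$. Both sections agree with the section over $A_{j,g}$, so they coincide. Lemma \ref{lem:close} applies.

\emph{Case (III).} Each pass $ah$ has two free edges. Reading along the second edge toward $K$, and then along the first edge toward $v$, turns a placement into an ordering of $S'$. By (P1), only this ordering matters. All three passes are good for $j_1,j_2,\dots$.

Suppose they are good for an ordering in which $i,j$ are adjacent, and that $R=\{i,j\}$ is not yet settled. Let $\G$ consist of the gates other than $f$. We arrange that the two passes $ah$ with $h\in\G-a$ are also good with $i,j$ transposed. In (a) both are, by (P2). In (b) the pass $ac$ is, by (P2), and we pay for the other. In (c) we pay for both. These are the spare payments.

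Use the placements of $T$ in which the ordering is divided between the two edges at $i,j$. As in case (II), condition \eqref{eq:star} holds for $g\ne a$, and then for $g=a$ by comparison at the gate $f$. Lemma \ref{lem:close} gives the sections for $h\in\G$.

Transport along $af$ gives a section over $(b,f)$ which agrees with some $(i,g)$. The pieces $(i,g),(j,g)$ with $g\ne f$ form a hexagon of agreements, so by triangles it agrees with all of them. Thus $R$ can be settled.

Once $\{i,j\}$ is settled, (P1) allows us to transpose $i$ and $j$ in all three passes. By adjacent transpositions we therefore settle every pair, and the passes become good for every placement. For $|R|\ge3$ the argument of case (II) now applies.

\subsubsection*{End of the proof}
We have settled $S'$ within the budget \eqref{eq:budget}, so there is a section over $X_S(K)$. In the graph of spaces at $v$, it remains to check one turn at $v$ for each particle and each edge of a tree on the gates. For $j\ne b$ these turns lie in $Z_{S'-j}$. For $b$ they are the passes we paid for. So the section extends over $X_S(\Gamma)$, which proves Proposition \ref{prop:block}. \qed

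\subsection{The generation theorem}

\begin{theorem}\label{thm:graph}
Let $\Gamma$ be a finite connected graph with an essential vertex, whose core is not a thin necklace. For every $n$, the group $P_n\Gamma$ has a finite presentation with exactly $b_1(P_n\Gamma)$ generators. All relators of such a presentation are products of commutators.
\end{theorem}

\begin{proof}
If the core is a single vertex, the cube complex is a graph and $P_n\Gamma$ is free. Otherwise Proposition \ref{prop:sep} or \ref{prop:block} gives $m_n(\Gamma,v)$ generators for a suitable $v$. By Lemma \ref{lem:lower}, this number equals $b_1$. The free abelian group on the generators therefore maps isomorphically onto $H_1$, so every relator lies in the commutator subgroup. Finitely many relators suffice, since the cube complex is finite.
\end{proof}

\begin{corollary}
Let $\Gamma$ be a simple $3$-connected graph, and let $\beta=b_1(\Gamma)$. The least number of generators of $P_n\Gamma$ is $n\beta+\binom n2$ if $\Gamma$ is planar, and $n\beta$ otherwise.
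\end{corollary}

\begin{proof}
Here $K$ equals its trunk and has at least three inner vertices. By Lemmas \ref{lem:height} and \ref{lem:chess}, $\kappa_k(K)=0$ for $k\ge3$. So the least number of generators is $n\beta+\kappa_2(K)\binom n2$. By \cite{KP}, $b_1(P_2\Gamma)$ is $2\beta+1$ in the planar case and $2\beta$ otherwise, which determines $\kappa_2(K)$.
\end{proof}

\begin{example}
Let $\Theta_d$ consist of two vertices joined by $d$ edges. Then $K$ is a star, and $\kappa_k(K)$ is the first Betti number of the $k\times d$ chessboard complex. For $d\ge5$, the least number of generators of $P_n\Theta_d$ is
\[(d-1)n+(d^2-3d+1)\binom n2 .\]
For $d=4$ it is $3n+5\binom n2+2\binom n3$. The graph $\Theta_3$ is a thin necklace. Our argument stops there because a pass has only one free edge, and (P2) is not available to reorder the particles on it.
\end{example}

\end{document}
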